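\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PK}{\mathcal{P}}

\begin{document}

\title[Hankel operators on convex domains]{Bounded symbols of Schatten class Hankel operators for arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Hankel operator on the Paley--Wiener space of a convex domain containing no line has a bounded symbol whenever it belongs to a Schatten class $S^q$ with $q<4$. The dimension is arbitrary, the boundary needs no regularity, and the number $4$ cannot be increased.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^d$ be an open convex set containing no line. The Fourier transform identifies its Paley--Wiener space with $L^2(\Omega)$. A distribution $\Theta$ on $2\Omega$ defines a Hankel operator $H_\Theta$ on this space through the bilinear form
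$$H_\Theta(g,h)=\langle\Theta,g*h\rangle,\qquad g,h\in C_c^\infty(\Omega).$$
One says that $H_\Theta$ has a bounded symbol if $\Theta$ agrees on $2\Omega$ with the Fourier transform of a bounded function.

By the theorems of Nehari \cite{N} and Rochberg \cite{R}, every bounded Hankel operator has a bounded symbol when $d=1$. Brevig and Perfekt \cite{BrP} discovered that this fails for the disc, and Bampouras \cite{B1} extended their example to all bounded convex sets other than polytopes.

On the infinite-dimensional torus, Helson \cite{H} had shown that Hilbert--Schmidt Hankel forms have bounded symbols. Brevig and Perfekt asked whether the same holds for the disc. The general problem, stated in \cite{B2}, is to find the exponents $q$ for which every Hankel operator in $S^q$ has a bounded symbol.

Bampouras \cite{B2} proved that no $q>4$ has this property if $d\geq2$ and $\partial\Omega$ contains a $C^2$ piece of nonzero curvature. He obtained the case $q=2$ for polytopes in the same paper, and recently for every $\Omega$ in \cite{B3}. For product Hardy spaces all finite exponents are allowed, see Bampouras and Perfekt \cite{BP2} and Li and Wang \cite{LW}. For general convex sets these works leave a gap between $2$ and $4$.

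Our main result (Theorem \ref{main}) determines the threshold: {\it if $1\leq q<4$, then for every $d$ and every $\Omega$, each Hankel operator in $S^q$ has a symbol $\psi$ with $\|\psi\|_\infty\leq C(d,q)\|H_\Theta\|_{S^q}$.} We do not decide the endpoint $q=4$.

The proof rests on a lower bound for the $L^p$ norm, $0<p\leq1$, of a function with convex spectrum (Theorem \ref{dec}). Its constant does not depend on the sizes of the frequency pieces involved, and this is what allows arbitrary convex sets. The $L^2$ version is Plancherel's theorem. To pass to $L^p$ we damp the large values of the function by holomorphic multipliers. A study of Poisson integrals (Proposition \ref{damp}) shows that what cannot be damped is governed by the same problem in dimension $d-1$.

Several ideas are borrowed. Theorem \ref{dec} is a relative of the decoupling inequalities of Bourgain and Demeter \cite{BD} and of Yudin's planar theorem (see \cite{F}), although we use neither. The reduction of narrow families to lower dimension comes from Bourgain and Guth \cite{BG}. Section \ref{poisson} combines an extremal problem of the kind studied by Helson and Lowdenslager \cite{HL} with a quantitative form of the ellipticity principle of De Philippis and Rindler \cite{DR}. Multipliers of the form $1-(1-O)^\nu$ are familiar from the interpolation of Hardy spaces \cite{Ki}. The weighted inequality follows the scheme of refined decoupling \cite{GIOW}, and the tube estimate is a variant of Drury's \cite{D}. Decompositions adapted to Macbeath regions were applied to Hankel operators in \cite{BP1}.

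\section{Preliminaries}
We write $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}d\xi$. The spectrum of $f$ is the support of $\hat f$, and $\chi(D)$ is the Fourier multiplier with symbol $\chi$. Functions whose spectrum is prescribed are always Schwartz functions.

\subsection{Cells}
We regard a frequency $\xi\in\R^d$ as the affine function $\xi(v)=\xi\cdot(1,v)$ on $\R^{d-1}$. In particular constants are frequencies. If $d=1$, then $\R^{d-1}$ is a point of volume one. For a convex body $S\subset\R^{d-1}$ put
$$\|\xi\|_S=\max_S|\xi|,\qquad T(S)=\operatorname{conv}\big(\pm(\{1\}\times S)\big).$$
Thus $T(S)$ is the unit ball of the dual norm. In this subsection $C$ depends only on $d$. We write $S'\preceq S$ if $\|\cdot\|_{S'}\leq C\|\cdot\|_S$, and call $S,S'$ equivalent if also $S\preceq S'$. A point $v$ is {\it deep} in $S$ if $v+\frac1{4d}(S-S)\subset S$. A body is {\it normalized} if it lies between the balls of radii $1$ and $d$ about the origin; an affine map always achieves this. John's theorem gives the following facts.

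\begin{itemize}
\item[(J1)] If $S'\preceq S$ and $|S'|\geq|S|/\Lambda$, then $\|\cdot\|_S\leq C\Lambda\|\cdot\|_{S'}$.
\item[(J2)] The deep points of $S$ contain a translate of $\frac1{4d}(S-S)$. If $\eta\geq-s$ on $S$ and $\eta(v)\leq s$ at a deep point, then $\|\eta\|_S\leq Cs$.
\item[(J3)] For each $\Lambda\geq1$ there are at most $C\Lambda^C$ ellipsoids such that, if $A$ is normalized, every convex body $S\subset A$ with $|S|\geq|A|/\Lambda$ satisfies $E\subset S\subset4dE$ for one of them.
\end{itemize}
Ellipsoids are dilated about their centres. In (J3) we choose one such $E$ and call it the {\it type} of $S$.

Let $A$ be a convex body and $H$ a finite convex function on $\R^{d-1}$. Set
$$P(A,H)=\{\xi:\ \xi+H\geq0\text{ on }A\}.$$
A {\it cell} is a pair $J=(\zeta_J,s_J)$ with $\zeta_J\in P(A,H)$, $s_J>0$ and $\min_A(\zeta_J+H)\leq s_J/2$. Let $v_J$ be a minimum point. We call $s_J$ the scale of $J$, put $\tau_J=1/s_J$, and define its sections, boxes and tube by
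\begin{gather*}
S_J(t)=\{v\in A:\zeta_J(v)+H(v)\leq t\},\qquad S_J=S_J(s_J),\\
cQ_J=\{\xi:\|\xi-\zeta_J\|_{S_J}\leq cs_J\},\qquad T_J=\tau_JT(S_J).
\end{gather*}

\begin{lemma}\label{sec}
Let $J,J'$ be cells.
\begin{itemize}
\item[$(i)$] If $t\geq s_J$, then $\|\cdot\|_{S_J(t)}\leq(4t/s_J)\|\cdot\|_{S_J}$.
\item[$(ii)$] If $\xi\in\frac18Q_J$, then $\{v\in A:\xi+H\leq2s_J\}\subset v_J+6(S_J-v_J)$.
\item[$(iii)$] If $\frac18Q_J$ meets $\frac18Q_{J'}$ and $s_{J'}\leq s_J$, then $S_{J'}\preceq S_J$.
\end{itemize}
\end{lemma}
\begin{proof}
Convexity gives $S_J(t)\subset v_J+(2t/s_J)(S_J-v_J)$, whence $(i)$. A point $v\in A\setminus S_J$ can be written $v_J+t(v'-v_J)$ with $t>1$ and $(\zeta_J+H)(v')=s_J$. Then
$$(\xi+H)(v)\geq\tfrac78ts_J-\tfrac58(t-1)s_J,$$
which proves $(ii)$. For $(iii)$, a common point $\xi$ satisfies $\xi+H\leq2s_J$ on $S_{J'}$.
\end{proof}

Fix $0<c\leq1/8$ and constants $B_k$. A {\it system} is a finite family of cells, with functions $\chi_J\in C_c^\infty(cQ_J)$, such that no point lies in more than $B_0$ boxes $cQ_J$ and
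\begin{equation}\label{bump}
|\partial_{\eta_1}\cdots\partial_{\eta_k}\chi_J|\leq B_k\prod_{j=1}^k\tau_J\|\eta_j\|_{S_J}\qquad(k\geq0).
\end{equation}
It has {\it aperture} $\Lambda$ if $|S_J|\geq|A|/\Lambda$ for all $J$. We write $f_J=\chi_J(D)f$. These notions are invariant under affine changes of $v$. From now on, constants in $\lesssim$ may depend on $d$, $c$, the $B_k$ and the exponents, but not on $A$, $H$, $\Lambda$ or the cells.

\subsection{Maximal functions}
For $0<p\leq1$ and $w>0$ let
$$\Phi_w(t)=\Phi^p_w(t)=\min(|t|^2,w^{1-p/2}|t|^p),\qquad\Psi_w(t)=\min(|t|^2,w).$$
Then $\Psi_w\leq\Phi_w$ and $\Phi_w(at)\leq\max(|a|^p,|a|^2)\Phi_w(t)$. By H\"older's inequality,
\begin{equation}\label{super}
\sum\Phi_{w_j}(t_j)\leq\Phi_{\sum w_j}\Big(\big(\textstyle\sum|t_j|^2\big)^{1/2}\Big),
\end{equation}
and the same holds for $\Psi$. Summing geometric series gives
\begin{equation}\label{scal}
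\Phi^p_w\lesssim\sum_{k\geq0}2^{-k(2-p)}\Psi_{4^kw}\leq\sum_{k\geq0}2^{-k(2-p)}\Phi^{p/2}_{4^kw}\lesssim\Phi^p_w.
\end{equation}

Let $M$ be the Hardy--Littlewood maximal operator, and $M_E$ its analogue for the dilates of $T(E)$. For $0<r<p$ put $\M f=(M|f|^r)^{1/r}$ and $\M_Ef=(M_E|f|^r)^{1/r}$. The weak type inequality implies, uniformly in $E$ and $w$,
\begin{equation}\label{HL}
\int\Phi_w(\M f)+\int\Phi_w(\M_Ef)\lesssim\int\Phi_w(f).
\end{equation}
We write $\varphi_\tau=\tau^{-d}\varphi(\cdot/\tau)$.

\begin{lemma}\label{max}
Consider a system whose sections have a common type $E$, and let $f$ have spectrum in $P(A,H)$. The following hold with constants that may depend on $E$.
\begin{itemize}
\item[$(i)$] Each dyadic interval contains the scales of $O(1)$ cells. After a translation of all frequencies, $f_J=f*\varphi^J_{\tau_J}$ with $\varphi^J$ in a bounded subset of $\mathcal S$, and $|f*\varphi_\tau|\lesssim\M f$ uniformly for $\tau>0$ and $\varphi$ in any bounded subset of $\mathcal S$.
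\item[$(ii)$] Let $U=\{\M f>\lambda\}$, $\ell(x)=\operatorname{dist}(x,U^c)$ and $L\geq1$. Then
$$\sum_J\int_{\ell\leq L\tau_J}|\chi_J(D)(f1_U)|^2\lesssim_L\lambda^2|U|.$$
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Let $J_0$ have the least scale, and translate so that $\zeta_{J_0}-s_{J_0}=0$. Since $0\leq\zeta_J+H\leq s_J$ on $E$, we have $\|\zeta_J\|_E\leq2s_J$. Comparison of volumes and (\ref{bump}) give the first two assertions.

Every $\xi\in P(A,H)$ is now nonnegative on $E$. Hence $f$ extends to a bounded holomorphic function $F$ on the tube over the open cone generated by $\{1\}\times\operatorname{int}E$. For $y$ in that cone, subharmonicity on a half-plane gives
$$|F(x+iy)|^r\leq\frac1\pi\int|f(x+ty)|^r\frac{dt}{1+t^2}.$$
Fix $y_0$ in the cone, and average over $x$ and $y$ in balls of radius a small multiple of $\tau$ about $x'$ and $\tau y_0$. The point $x+ty$ then has density $\lesssim(\tau+\tau|t|)^{-d}$ and lies within $C(\tau+\tau|t|)$ of $x'$. The mean value inequality yields, for every $x$,
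$$|F(x'+i\tau y_0)|\lesssim(1+|x-x'|/\tau)^{d/r}\M f(x).$$
As $y_0\cdot\xi\gtrsim|\xi|$ when $\xi\geq0$ on $E$, we have $F(\cdot+i\tau y_0)=f*k_\tau$ for a fixed $k\in\mathcal S$ of integral one. By the lemma of Fefferman and Stein \cite[Ch.~III, \S1]{St}, for each $N$,
$$|f*\varphi_\tau(x)|\lesssim\sup_{x',\sigma}|f*k_\sigma(x')|(1+|x-x'|/\sigma)^{-N}.$$
This proves $(i)$.

$(ii)$ Let $\eta_Q$ be a Whitney partition of unity of $U$, the cube $Q$ having centre $x_Q$ and side $\ell_Q$. Write $f\eta_Q=c_Q\eta_Q+b_Q$ with $\int b_Q=0$. Applying $(i)$ at a nearby point of $U^c$ gives $|c_Q|\lesssim\lambda$. So Plancherel's theorem takes care of $\sum c_Q\eta_Q$.

Let $\tau=\tau_J$ and $\ell(x)\leq L\tau$. Then $\tau+|x-x_Q|\gtrsim\ell_Q$. Moreover, $x$ is at distance $\gtrsim\ell_Q$ from the support of $\eta_Q$ if $\ell_Q$ is much larger than $L\tau$. Testing $f-c_Q$ against $\eta_Q(\cdot)[\varphi^J_\tau(x-\cdot)-\varphi^J_\tau(x-x_Q)]$ and using $(i)$ again, we get
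$$|b_Q*\varphi^J_\tau(x)|\lesssim\lambda\,\ell_Q^{d+1}\tau\,(\tau+|x-x_Q|)^{-d-2}.$$
The sum of the right side over $Q$ is $\lesssim\lambda$. Its integral over $\{\ell\leq L\tau\}$, summed over dyadic $\tau$, is $\lesssim\lambda|Q|$. These two bounds prove $(ii)$.
\end{proof}

Let $w_J>0$ and $w=\sum w_J$. Make $E$ the unit ball and take $\lambda=\sqrt w$. Apply $(ii)$ on $U^c$, and Plancherel's theorem to $f1_{U^c}$. On $U$ use $\sum\Psi_{w_J}\leq w$. For a system of one type $E$ we obtain, {\it uniformly in $E$},
\begin{equation}\label{one}
\sum_J\int\Psi_{w_J}(f_J)\lesssim\int\Psi_w(\M_Ef),\qquad\sum_J\int\Phi_{w_J}(f_J)\lesssim\int\Phi_w(f).
\end{equation}
The second inequality follows from the first by (\ref{scal}) and (\ref{HL}). By (J3), every system of aperture $\Lambda$ satisfies
\begin{equation}\label{crude}
\sum_J\int\Phi_{w_J}(f_J)\lesssim\Lambda^C\int\Phi_w(f).
\end{equation}

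\section{Poisson integrals and damping multipliers}\label{poisson}
Fix convex bodies $A_1,\dots,A_n\subset\R^{d-1}$, $d\geq2$, and put
$$\Gamma_i=\{\eta:\eta\geq0\text{ on }A_i\}.$$
Constants in this section may depend on these bodies. A set $I$ of indices is {\it narrow} if some affine hyperplane meets $A_i$ for all $i\in I$. If $I$ is not narrow, the open cones $\pm\operatorname{int}\Gamma_i$, $i\in I$, cover $\R^d\setminus\{0\}$.

For $z=(x,\tau)\in\R^{d+1}_+$ let $\PK_z(x')=\mathrm{const}\cdot\tau|x'-z|^{-d-1}$ be the Poisson kernel. Let $\lambda_*\in(0,1)$ be its integral over $|x'-x|<\tau$.

Consider functions $\rho_0,\dots,\rho_n\geq0$, not all zero, with $\sum\|\rho_i\|_1\leq m$. Denote their Poisson integrals by $u_i$, and set
$$u=\sum_{i=0}^nu_i,\qquad a_i=u_i/u,\qquad I_\beta(z)=\{i\geq1:a_i(z)>\beta\}.$$
We have $\Delta(ua_i^2)=2u|\nabla a_i|^2$. Apply Green's formula to $ua_i^2$, and to $\phi(u)$ where $\phi''=1_{[0,t]}$ and $\phi(0)=\phi'(0)=0$. This gives
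\begin{equation}\label{green}
\int\tau u|\nabla a_i|^2\,dz\leq m,\qquad\int_{u\leq t}\tau|\nabla u|^2\,dz\leq tm.
\end{equation}
The form of the kernel shows that $\tau|\nabla u|\lesssim u$ and
\begin{equation}\label{harn}
\frac{u(x+\tau y,\tau)}{u(x,\tau)}\lesssim(1+|y|)^{d+1},\qquad\frac{u(x,t\tau)}{u(x,\tau)}\leq\max(t,t^{-d}).
\end{equation}

\begin{lemma}\label{energy}
Given $\beta,\kappa>0$, there is $\alpha>0$ with the following property. If $\|\hat\rho_i\|^2_{L^2(\Gamma_i)}\leq\alpha m$ for all $i\geq1$, then for some $\lambda\in(0,\lambda_*/2)$ the open set
$$W=\{z:\lambda/2<u(z)<2\lambda,\ I_\beta(z)\text{ is not narrow}\}$$
satisfies
$$\frac1\lambda\int_W\tau|\nabla u|^2+\frac1{\beta^2}\sum_i\int_W\tau u|\nabla a_i|^2\leq\kappa m.$$
\end{lemma}
\begin{proof}
Let $R>2$ and $\delta>0$, to be chosen below. By (\ref{green}) and the pigeonhole principle there is $\lambda<\lambda_*/2$, bounded below in terms of $R$ and $\delta$, such that
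\begin{equation}\label{pig}
\sum_i\int_{\lambda/R\leq u\leq R\lambda}\tau u|\nabla a_i|^2\leq\delta m.
\end{equation}
This handles the second term. For the first, put $V=\tau\nabla u$ and let $\|\cdot\|$ be the norm of $L^2(W,dx\,d\tau/\tau)$.

Choose $\psi\in C_c^\infty(\R^d\setminus\{0\})$ with $\sum_k\psi(2^k\xi)=1$, and let $V_k=\psi(2^k\tau D)V$. Then
$$V_k(\cdot,\tau)=2^{-k}\varphi^k_{2^k\tau}*V(\cdot,2^k\tau),$$
where convolution by $\varphi^k$ has symbol $\psi(\xi)e^{(1-2^{-k})|\xi|}$. The $\varphi^k$ are bounded in $\mathcal S$, and tend to zero faster than any power of $2^k$ as $k\to-\infty$. The Cauchy--Schwarz inequality, (\ref{harn}) and (\ref{green}) give
$$\|V_k\|^2\lesssim2^{-|k|}\lambda m.$$
Thus we need only treat finitely many $k$, their number depending on $\kappa$.

Fix such a $k$, and restrict to the part of $W$ where $I_\beta$ is a given set $I$. By a partition of unity, $V_k$ is a sum of terms $\varphi_\tau*V(\cdot,\tau)$, where $\hat\varphi$ has compact support in $\pm\operatorname{int}\Gamma_i$ for some $i\in I$. To estimate such a term at $(x,\tau)$, put $a=a_i(x,\tau)>\beta$ and use
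$$aV=\tau\nabla u_i-\tau u\nabla a_i-(a_i-a)V.$$
By Plancherel's theorem, the first term contributes $O(\alpha m)$ to the squared norm.

For the other two, split the convolution $\int\varphi(y)(\cdots)(x-\tau y,\tau)\,dy$ at $|y|=R'$. By (\ref{green}) and (\ref{harn}), the outer part contributes
$$O\Big(\lambda m\int_{|y|>R'}|\varphi(y)|(1+|y|)^{d+1}dy\Big).$$
In the inner part $\lambda/R\leq u\leq R\lambda$, if $R$ is large in terms of $R'$. There $|V|\lesssim R\lambda$, and $a_i-a$ is an integral of $\nabla a_i$ along a horizontal segment. So (\ref{pig}) bounds this contribution by $C_{R,R'}\delta\lambda m$. It remains to choose $R'$, $R$, $\delta$ and $\alpha$, in this order.
\end{proof}

\begin{proposition}\label{damp}
Let $\kappa>0$. Let $e_1,\dots,e_n\geq0$ be functions and $U$ an open set, with $|U|+\sum\|e_i\|_1\leq m$. There exist functions $g_i$ with spectrum in $\Gamma_i$, a positive measure $\omega$ on $\R^{d+1}_+$, and narrow sets $I(z)$ depending measurably on $z$, such that:
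\begin{itemize}
\item[$(i)$] $\|g_i\|_2^2\leq C_\kappa m$ and $\int|\exp g_i|\,e_i\leq\int e_i$;
\item[$(ii)$] $\int\PK_z\,d\omega(z)\leq1$ a.e., and for $\omega$-a.e.\ $z$ one has $\operatorname{dist}(x,U^c)\leq2|x-z|$ for all $x\in\R^d$;
\item[$(iii)$] with $\sigma_i=\int_{\{z:\,i\in I(z)\}}\PK_z\,d\omega(z)$,
$$\sum_i\int_U(1-\sigma_i)|\exp g_i|\,e_i\leq\kappa m.$$
\end{itemize}
\end{proposition}
\begin{proof}
We may assume $U\neq\emptyset$. For small $\alpha>0$, consider
$$\int(\exp h)\,e_i+\alpha\|h\|_2^2,$$
where $h$ runs over the real parts of functions with spectrum in $\Gamma_i$. Take a minimizing sequence $h_k$ whose values are at most $\int e_i$. Comparison with midpoints shows that $\exp(h_k/2)$ is Cauchy in $L^2(e_i\,dx)$ and that $h_k$ is Cauchy in $L^2$. Hence $(\exp h_k)e_i\to\rho_i$ in $L^1$ and $h_k\to h_\infty$ in $L^2$.

The first variation gives $\int\rho_ih=-2\alpha\int h_\infty h$ for every admissible $h$. Since $\alpha\|h_\infty\|_2^2\leq m$, it follows that $\|\hat\rho_i\|^2_{L^2(\Gamma_i)}\lesssim\alpha m$. We shall take $\operatorname{Re}g_i=h_k$ with $k$ large. Then $(i)$ holds, because $\|g_i\|_2^2=2\|h_k\|_2^2$. It suffices to prove $(iii)$ with $\rho_i$ in place of $|\exp g_i|e_i$ and $\kappa/2$ in place of $\kappa$.

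Put $\rho_0=1_U$ and $\rho=\sum_{i\geq0}\rho_i$. Let $\beta=\kappa/(8n)$, and take $\lambda$ and $W$ from Lemma \ref{energy}, applied with a small multiple of $\kappa$. Run Brownian motion with generator $\Delta$, killed on $\R^d$. Start it with Lebesgue measure on a horizontal hyperplane so high that $u<\lambda$ there. Its exit distribution is Lebesgue measure, and its occupation density is at most $\tau$.

Let $\omega$ be the distribution of the first point where $u=\lambda$, on the event that there is one. Optional stopping gives $\lambda\|\omega\|\leq m$. The strong Markov property gives $\int\PK_z\,d\omega\leq1$. Equality holds a.e.\ on $U$, since $u$ tends to $\rho\geq1$ along almost every path ending in $U$. If $\operatorname{dist}(x,U^c)>2|x-z|$ for some $x$, then $u(z)\geq u_0(z)\geq\lambda_*>\lambda$. This proves $(ii)$.

Set $I(z)=I_{2\beta}(z)$ if this set is narrow, and $I(z)=\emptyset$ otherwise. We have
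$$\sum_{i\geq1}\int_U(1-\sigma_i)\rho_i=\int\sum_{i\geq1,\ i\notin I(z)}\Big(\int_U\PK_z\rho_i\Big)d\omega(z).$$
The points where $I_{2\beta}(z)$ is narrow contribute at most $2n\beta\lambda\|\omega\|\leq\kappa m/4$.

Any other point $z$ with $u(z)=\lambda$ lies in $W$. A path from $z$ ending in $U$ must leave $W$ before it is killed, and $u\leq2\lambda$ at that moment. So $\int_U\PK_z\rho$ is at most $2\lambda$ times the probability of leaving $W$. At the moment of leaving, either $|u-\lambda|\geq\lambda/2$ or $|a_i-a_i(z)|\geq\beta$ for some $i$. Hence the nonnegative function
$$G=\lambda^{-1}(u-\lambda)^2+\beta^{-2}u\sum_i(a_i-a_i(z))^2,$$
which vanishes at $z$, is then at least $\lambda/4$. Moreover
$$\Delta G=2\lambda^{-1}|\nabla u|^2+2\beta^{-2}u\sum_i|\nabla a_i|^2$$
does not depend on $z$. By It\^o's formula, these points contribute at most $8\int_W\tau\Delta G$. By Lemma \ref{energy} this is at most $\kappa m/4$.
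\end{proof}

\section{The $L^p$ inequality for a convex spectrum}
We now state the first main theorem. The scales of the cells are unrestricted.

\begin{theorem}\label{dec}
There is $c_d>0$ with the following property. Let $0<p\leq1$ and $\varepsilon>0$. For every system of aperture $\Lambda$ with $c\leq c_d$, all numbers $w_J>0$ with sum $w$, and every $f$ with spectrum in $P(A,H)$,
$$\sum_J\int\Phi_{w_J}(f_J)\lesssim\Lambda^\varepsilon\int\Phi_w(f).$$
\end{theorem}

For $d=1$ this is (\ref{one}). Let $d\geq2$ and assume the theorem in dimension $d-1$. We normalize $A$ and arrange $w=1$. Let $K$ be a large number. Constants in $\lesssim$ are independent of $K$, while $C_K$ may depend on it.

\subsection{Parent cells}
Suppose that $|S_J|<|A|/K$ for all $J$.

\begin{lemma}\label{par}
If $c_d$ is small, there is a system of cells $\theta$, the parents, with $|A|/K\leq|S_\theta|\leq C|A|/K$, such that each $J$ is attached to one parent $\theta$ satisfying
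$$\chi_\theta=1\text{ on }cQ_J,\qquad S_J\subset v_\theta+6(S_\theta-v_\theta).$$
Its constants do not depend on $K$, and $\chi_\theta$ is supported in $CcQ_\theta$.
\end{lemma}
\begin{proof}
Here $C$ depends only on $d$. Choose $t_J>s_J$ so that $R_J=S_J(t_J)$ has volume $|A|/K$. Put
$$s_J^*=\max_I\big(t_I-8\|\zeta_J-\zeta_I\|_{R_I}\big)\geq t_J,\qquad S_J^*=S_J(s_J^*),$$
where $I$ runs over the cells. If $I$ attains the maximum, Lemma \ref{sec}$(ii)$ gives $S_J^*\subset v_I+6(R_I-v_I)$. Thus $|S_J^*|\leq C|A|/K$, and $S_J^*$ is equivalent to $R_I$ by (J1). Consequently, for every $J'$,
\begin{equation}\label{lip}
s_{J'}^*\geq s_J^*-C\|\zeta_{J'}-\zeta_J\|_{S_J^*}.
\end{equation}

Go through the cells in order of decreasing $s_J^*$. If $\zeta_J\in cQ_\theta$ for a parent already chosen, attach $J$ to it. Otherwise attach $J$ to the new parent $(\zeta_J,s_J^*)$. In both cases $S_J(s_\theta)\subset v_\theta+6(S_\theta-v_\theta)$. By (J1) and Lemma \ref{sec}$(i)$,
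$$\|\cdot\|_{S_\theta}\leq C\|\cdot\|_{S_J(s_\theta)}\leq C(s_\theta/s_J)\|\cdot\|_{S_J}.$$
Hence $cQ_J\subset C_1cQ_\theta$. Take $\chi_\theta$ equal to one on this box and supported in $2C_1cQ_\theta$.

Call $\theta'$ a {\it neighbour} of $\theta$ if
\begin{equation}\label{nb}
s_{\theta'}\leq s_\theta,\qquad S_{\theta'}\preceq S_\theta,\qquad\|\zeta_{\theta'}-\zeta_\theta\|_{S_{\theta'}}\leq C(cs_\theta+s_{\theta'}).
\end{equation}
The two sections are then equivalent by (J1). If $c$ is small, (\ref{lip}) shows that $s_{\theta'}$ is comparable to $s_\theta$. By construction the centres of the neighbours are therefore $\gtrsim s_\theta$ apart in $\|\cdot\|_{S_\theta}$. So each parent has $O(1)$ neighbours.

If several boxes $2C_1cQ_\theta$ share a point, then by Lemma \ref{sec}$(iii)$ their cells are neighbours of the one with the largest scale. The overlap is thus bounded.
\end{proof}

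Let $E_1,\dots,E_n$ be the ellipsoids of (J3) for $\Lambda=K$, and let $E_{i(\theta)}$ be the type of $S_\theta$. We use Section \ref{poisson} with $A_i=44dE_i$. These bodies depend only on $K$, and $S_J\subset A_{i(\theta)}$ when $J$ is attached to $\theta$. Let $w_\theta$ be the sum of the $w_J$ attached to $\theta$.

\subsection{Narrow families}
\begin{lemma}\label{narrow}
Let $I$ be narrow, $\delta\geq0$, and let $h$ have spectrum in $P(A,H+\delta)$. Then
$$\sum_{i(\theta)\in I,\ cs_\theta\geq\delta}\int\Phi_{w_\theta}(\chi_\theta(D)h)\lesssim K^\varepsilon\int\Phi_1(h).$$
\end{lemma}
\begin{proof}
Take a hyperplane meeting the $A_i$, $i\in I$. The width of $S_\theta$ in its normal direction lies between $1/(CK)$ and $C$. The distance from $S_\theta$ to the hyperplane is at most $C$ times this width. By (J2) there are $O(\log K)$ parallel hyperplanes such that each $S_\theta$ has a deep point on one of them. It suffices to treat the parents having a deep point on one such hyperplane $V$.

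The pairs $\bar\theta=((\zeta_\theta-\delta)|_V,2s_\theta)$ are cells for $(A\cap V,(H+\delta)|_V)$. Their sections are $S_\theta(2s_\theta)\cap V$, so their aperture is at most $CK^d$. By Lemma \ref{sec}$(i)$ we can choose $\chi_{\bar\theta}$ satisfying (\ref{bump}), supported in $CcQ_{\bar\theta}$, with $\chi_{\bar\theta}(\xi|_V)=1$ on the support of $\chi_\theta$. We require $Cc_d\leq c_{d-1}$.

These boxes have bounded overlap. Indeed, suppose that those of $\theta$ and $\theta'$ meet, with $s_{\theta'}\leq s_\theta$. By Lemma \ref{sec}$(iii)$ in $V$, we have $|\zeta_\theta-\zeta_{\theta'}|\leq Ccs_\theta$ at a deep point of $S_{\theta'}$ lying on $V$. Also $\zeta_\theta-\zeta_{\theta'}\geq-s_{\theta'}$ on $S_{\theta'}$. So (J2) gives the last inequality of (\ref{nb}). It follows that $S_{\theta'}\subset S_\theta(Cs_\theta)\preceq S_\theta$, and $\theta'$ is a neighbour of $\theta$.

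Let $\bar h_\theta$ be obtained from $h$ by the multiplier $\chi_{\bar\theta}(\xi|_V)$. Apply the theorem in dimension $d-1$ to the restrictions of $h$ to the cosets of the linear span of $\{1\}\times V$, and integrate over the cosets. This gives
$$\sum\int\Phi_{w_\theta}(\bar h_\theta)\lesssim K^{\varepsilon/2}\int\Phi_1(h).$$
Finally $\chi_\theta(D)h=\chi_\theta(D)\bar h_\theta$, and we apply (\ref{one}) to $\bar h_\theta$ and the single cell $(\zeta_\theta-\delta,s_\theta)$.
\end{proof}

\begin{lemma}\label{local}
If $L$ is large in terms of $K$, then for every narrow $I$ and every $z\in\R^{d+1}_+$,
$$\sum_{i(\theta)\in I}\int_{L\tau_\theta\leq2|x-z|}\Phi_{w_\theta}(f_\theta)\,\PK_z\,dx\lesssim K^\varepsilon\int\Phi_1(\M f)\,\PK_z\,dx.$$
\end{lemma}
\begin{proof}
Write $z=(x_0,\tau)$. Fix $\psi_0$ with spectrum in the unit ball and $|\psi_0|\geq1$ on the unit ball. For $R>\tau$ put $\psi=\psi_0((\cdot-x_0)/R)$. Then $f\psi$ has spectrum in $P(A,H+C/R)$. For large $L$, Lemma \ref{narrow} applies to $f\psi$ and the parents with $i(\theta)\in I$ and $L\tau_\theta\leq2R$.

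The functions $y\mapsto(R/\tau_\theta)\varphi^\theta(y)[\psi(x-\tau_\theta y)-\psi(x)]$ are bounded in $\mathcal S$. So Lemma \ref{max}$(i)$ gives
$$|\chi_\theta(D)(f\psi)-\psi f_\theta|\leq C_K(\tau_\theta/R)\M f.$$
The sum of the squares of the factors $C_K\tau_\theta/R$ is at most $C_K'/L^2$, which is at most one for large $L$. By (\ref{super}),
$$\sum_\theta\int_{|x-x_0|<R}\Phi_{w_\theta}(f_\theta)\lesssim K^\varepsilon\int\Phi_1(\M f)\Big(1+\frac{|x-x_0|}R\Big)^{-d-2}dx.$$
Multiply by $\tau R^{-d-2}$ and integrate over $R>\tau$.
\end{proof}

\subsection{The induction on the aperture}
Put $m=\int\Phi_1(f)$, and let $\nu$ be a fixed positive integer.

\begin{proposition}\label{step}
There are functions $F_\theta$ with spectrum in $P(A\cap A_{i(\theta)},H)$, and functions $g_i$ with $\|g_i\|_2^2\leq C_Km$, such that
\begin{gather}
\sum_\theta\int\Phi_{w_\theta}(F_\theta)\lesssim K^\varepsilon m,\label{s1}\\
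|f_\theta-F_\theta|\lesssim|g_{i(\theta)}|^\nu\,(|f_\theta|+|F_\theta|).\label{s2}
\end{gather}
\end{proposition}
\begin{proof}
Fix $L$ as in Lemma \ref{local}. By (\ref{HL}),
$$\sum_{k\geq0}4^{-k}|\{\M f>2^{-k}\}|\lesssim m.$$
So we can choose $\lambda\leq1$, bounded below in terms of $K$, such that $U=\{\M f>\lambda\}$ has $\lambda^2|U|/m$ as small as we wish in terms of $K$. In particular $|U|\leq C_Km$. Let $\ell=\operatorname{dist}(\cdot,U^c)$. Plancherel's theorem for $f1_{U^c}$ and Lemma \ref{max}$(ii)$ for each type give
\begin{equation}\label{slow}
\sum_\theta\int_{\ell\leq L\tau_\theta}|f_\theta|^2\lesssim\int_{U^c}|f|^2+C_K\lambda^2|U|\lesssim m.
\end{equation}

Let $e_i=\sum_{i(\theta)=i}\Phi_{w_\theta}(f_\theta)$. By (\ref{crude}), $\sum\|e_i\|_1\leq C_Km$. Apply Proposition \ref{damp} to the $e_i$ and $U$, with $\kappa$ to be chosen. Write $e_i=e_i'+e_i''$, where
$$e_i''=(1-\sigma_i)\sum_{i(\theta)=i}1_{\{\ell>L\tau_\theta\}}\Phi_{w_\theta}(f_\theta).$$
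For $\omega$-a.e.\ $z$, the condition $\ell(x)>L\tau_\theta$ implies $L\tau_\theta\leq2|x-z|$. Integrate Lemma \ref{local}, with $I=I(z)$, against $\omega$. Together with (\ref{slow}) and (\ref{HL}) this gives the first of the estimates
$$\sum\int e_i'\lesssim K^\varepsilon m,\qquad\sum\int|\exp g_i|\,e_i''\leq\kappa C_Km.$$
The second is Proposition \ref{damp}$(iii)$. Their constants do not depend on $\kappa$.

For $N>2\nu$ put
$$O_i=\exp(g_i/N),\qquad F_\theta=f_\theta\big(1-(1-O_{i(\theta)})^\nu\big).$$
Since $O_i-1$ has spectrum in $\Gamma_i$, the spectrum of $F_\theta$ is as stated. Inequality (\ref{s2}) is trivial where $|g_i|\geq1$, and elsewhere $|1-O_i|\lesssim|g_i|$.

We have $\Phi_{w_\theta}(F_\theta)\lesssim(|O_i|^p+|O_i|^{2\nu})\Phi_{w_\theta}(f_\theta)$. For $b=p/N$ and $b=2\nu/N$, H\"older's inequality and Proposition \ref{damp}$(i)$ give
$$\sum_i\int|\exp g_i|^be_i\leq(CK^\varepsilon m)^{1-b}(C_Km)^b+(C_Km)^{1-b}(\kappa C_Km)^b.$$
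Choose first $N$ large and then $\kappa$ small, in terms of $K$. This proves (\ref{s1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
Let $\mathcal D(\Lambda)$ be the least constant such that
$$\sum_J\int\Psi_{w_J}(f_J)\leq\mathcal D(\Lambda)\int\Phi_w(f)$$
for all systems of aperture $\Lambda$ with the given $c$ and $B_k$. It is finite by (\ref{crude}). In view of (\ref{scal}), it suffices to prove $\mathcal D(\Lambda)\lesssim\Lambda^{2\varepsilon}$ for all $p$ and $\varepsilon$. Choose $\nu$ so that $\nu p\varepsilon$ exceeds the exponent $C$ in (J3), and take $r=\min(1/\nu,p/3)$.

The cells with $|S_J|\geq|A|/K$ contribute at most $C_Km$. To the others apply Proposition \ref{step}, and put $h_\theta=f_\theta-F_\theta$. If $J$ is attached to $\theta$, then
$$f_J=\chi_J(D)F_\theta+\chi_J(D)h_\theta.$$
The cells attached to $\theta$ form a system for $(A\cap A_{i(\theta)},H)$, with the same sections and constants, and with aperture $C\Lambda/K$. By (\ref{s1}), the terms $\chi_J(D)F_\theta$ contribute $\lesssim K^\varepsilon\mathcal D(C\Lambda/K)m$.

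For the other terms, sort the cells attached to $\theta$ by their types $E$ for aperture $\Lambda$. Let $w_{\theta,E}$ be the total weight of one type. Put $g=g_{i(\theta)}$ and $k_\theta=|f_\theta|+|F_\theta|$. By (\ref{s2}) and H\"older's inequality,
$$\M_Eh_\theta\lesssim(M_E|g|^2)^{\nu/2}(M_Ek_\theta^{2r})^{1/(2r)}.$$
The set where $M_E|g|^2>\Lambda^{-2\varepsilon}$ has measure at most $C_K\Lambda^{2\varepsilon}m$. By (\ref{one}), and (\ref{HL}) with $2r$ in place of $r$, this type contributes
$$\lesssim\int\Psi_{w_{\theta,E}}(\M_Eh_\theta)\lesssim C_Kw_{\theta,E}\Lambda^{2\varepsilon}m+\Lambda^{-\nu p\varepsilon}\int\Phi_{w_\theta}(k_\theta).$$
The sum over $E$ and $\theta$ is at most $C_K\Lambda^{2\varepsilon}m$. We have shown that, for $\Lambda>K$,
$$\mathcal D(\Lambda)\leq C'K^\varepsilon\,\mathcal D(C\Lambda/K)+C_K\Lambda^{2\varepsilon},$$
with $C$ and $C'$ independent of $K$. Fix $K>2C$ with $C'K^\varepsilon(C/K)^{2\varepsilon}\leq1/2$, and iterate.
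\end{proof}

Put $\gamma=1-p/2$. Replacing $w_J$ by $tw_J$, dividing by $t^\gamma$ and letting $t\to0$, we obtain
\begin{equation}\label{Lp}
\sum_Jw_J^\gamma\|f_J\|_p^p\lesssim\Lambda^\varepsilon w^\gamma\|f\|_p^p.
\end{equation}
Equivalently, $(\sum\|f_J\|_p^2)^{1/2}\lesssim\Lambda^\varepsilon\|f\|_p$ for every $\varepsilon>0$.

\subsection{Variable weights}
We write $|\cdot|_T$ for the norm with unit ball $T$. Fix $N$. A function $w>0$ is {\it slowly varying on $T$} if $w(x+y)\lesssim w(x)(1+|y|_T)^N$ for all $x,y$.

\begin{proposition}\label{weight}
Let $k$ be a positive integer, and let $c$ be small in terms of $d$ and $k$. Consider a system of aperture $\Lambda$ whose cells have a common scale $s$. Put $L=\Lambda^{1/k}$, and let $w_J$ be slowly varying on $LT_J$. Then, for $f$ with spectrum in $P(A,H)$,
\begin{equation}\label{wt}
\sum_J\int w_J^\gamma|f_J|^p\lesssim\Lambda^\varepsilon\int\Big(\sum_Jw_J\Big)^\gamma|f|^p.
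\end{equation}
\end{proposition}
\begin{proof}
First suppose instead that all $w_J$ are slowly varying on $s^{-1}T(A)$. We may take $s=1$ and $A$ normalized. Choose $\psi$ with spectrum in $\{\|\eta\|_A\leq c\}$ and $\sum_{j\in\mathbb Z^d}\psi(x-j)=1$. Put $h_j=f\psi(\cdot-j)$. Since $p\leq1$, the left side of (\ref{wt}) is
$$\lesssim\sum_j\sum_Jw_J(j)^\gamma\sum_{|\alpha|\leq N/p+1}\|(x-j)^\alpha\chi_J(D)h_j\|_p^p.$$
By the Leibniz rule, the function inside the norm is a combination of the functions $(\partial^\beta\chi_J)(D)[(x-j)^{\alpha-\beta}h_j]$. The functions in brackets have spectrum in $P(A,H+c)$.

For $H+c$, the cells $(\zeta_J-c,1)$ with the multipliers $\partial^\beta\chi_J$ form a system with constant $2c$. The overlap stays bounded by Lemma \ref{sec}$(iii)$ and comparison of volumes. Applying (\ref{Lp}) and summing over $j$ proves (\ref{wt}) in this case.

In general, go through the cells in any order. Attach $J$ to a parent $\theta$ already chosen if $\zeta_J\in cQ_\theta$, and otherwise to the new parent $(\zeta_J,Ls)$. By Lemma \ref{sec}, the sections $S_J(Ls)$ and $S_\theta$ are equivalent, and
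$$cQ_J\subset CcQ_\theta,\qquad T_\theta\subset CT_J,\qquad S_J\subset A_\theta:=A\cap(v_\theta+6(S_\theta-v_\theta)).$$
The parents form a system with constant $2Cc$ and with $\chi_\theta=1$ on $CcQ_\theta$. Their overlap is bounded by Lemma \ref{sec}$(iii)$ and the separation of their centres.

Since $s^{-1}T(A_\theta)\subset CLT_\theta\subset C'LT_J$, the first case applies to $f_\theta$ on $A_\theta$. It bounds the left side of (\ref{wt}) by $C\Lambda^{\varepsilon/(k+1)}$ times the same expression for the parents, where $w_\theta$ is the sum of the attached weights. Each $w_\theta$ is slowly varying on $LT_\theta$.

After $k$ such steps the scale is $\Lambda s$. By (J1), $(\Lambda s)^{-1}T(A)\subset CT_J$ for each original cell. So the first case applies once more, on $A$, and finishes the proof.
\end{proof}

\section{Nehari's theorem in the Schatten classes}
In this section $d\geq2$, and we fix
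$$p=\frac1d,\qquad p^*=\frac1{1-p},\qquad\beta=\frac1{2(d-1)},\qquad\text{so that }\gamma p^*=1+\beta.$$

\subsection{An estimate for tubes}
\begin{lemma}\label{bush}
Consider a system with a common scale $s$ and with $|T_J|\approx V$. Take $n$ pairs $(J,x)$ such that, for each $J$, the points $x$ are $\gtrsim1$ apart in $|\cdot|_{T_J}$. For $R\geq1$, the function $\mu=\sum1_{x+RT_J}$ satisfies
$$\int\mu^{1+\beta}\lesssim R^Cn^{1+\beta/2}V.$$
\end{lemma}
\begin{proof}
A point is deep in only $O(1)$ sections. Indeed, if it is deep in $S_J$ and $S_{J'}$, then (J2) gives $|\zeta_J-\zeta_{J'}|\leq Cs$ on both. The sections are then equivalent by Lemma \ref{sec}$(i)$, and we compare the volumes of the boxes.

Let $X=\{\mu>\lambda\}$, and write $|X\cap(x+RT_J)|=\sigma_{J,x}V$. Consider the pairs of points of this set whose difference is $t(1,v)$, with $t\in\R$ and $v$ deep in $S_J$. The Jacobian of $(t,v)\mapsto t(1,v)$ is $|t|^{d-1}$. On a subset of $\R$ of measure $l$ we have $\iint|t-t'|^{d-1}\gtrsim l^{d+1}$. The projection of $RT_J$ along $(1,v)$ onto $\{0\}\times\R^{d-1}$ has measure $\lesssim R^{d-1}sV$, and $|S_J|\approx s^dV$.

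By H\"older's inequality, these pairs therefore have measure $\gtrsim R^{-d(d-1)}\sigma_{J,x}^{d+1}V^2$. Almost every pair of points is counted $O(R^d)$ times. If $\sigma$ is the mean of the $\sigma_{J,x}$, it follows that
$$n\sigma^{d+1}V^2\lesssim R^{d^2}|X|^2\leq R^{d^2}(n\sigma V/\lambda)^2.$$
Thus
$$\int_{\mu>\lambda}\mu=n\sigma V\lesssim R^CnV\min\big(1,(\sqrt n/\lambda)^{2/(d-1)}\big).$$
Integrate against $\lambda^{\beta-1}d\lambda$.
\end{proof}

\subsection{The wave packet coefficients}
Let $P=2\Omega$. For $\zeta\in P$, the centred Macbeath region $K(\zeta)=(P-\zeta)\cap(\zeta-P)$ is bounded, since $P$ contains no line. Convexity shows that, if $\zeta'\in\zeta+tK(\zeta)$ with $t<1$, then
$$(1-t)K(\zeta)\subset K(\zeta')\subset(1+t)K(\zeta).$$
Let $c$ be small. Take a maximal family of points $\zeta_J$ for which the sets $\zeta_J+\frac c{10}K_J$ are disjoint, where $K_J=K(\zeta_J)$. Then the sets $\zeta_J+\frac c2K_J$ cover $P$, and the sets $\zeta_J+\frac12K_J$ have bounded overlap. Hence there is a locally finite partition of unity $\eta_J\in C_c^\infty(\zeta_J+cK_J)$ on $P$, whose derivatives along vectors of $K_J$ are uniformly bounded.

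Choose a centred parallelepiped $\Pi_J$ with $\Pi_J\subset K_J\subset C\Pi_J$. Let $b_J$ be an affine copy of a fixed smooth bump, with $\|b_J\|_2=1$, supported in $\frac12\zeta_J+\frac14\Pi_J$ and positive in its interior. Then $b_J*b_J\approx1$ on the support of $\eta_J$, and we put
$$\chi_J=\eta_J/(b_J*b_J).$$
Let $\mathcal L_J$ be the lattice for which the functions $e^{-ix\cdot\xi}$, $x\in\mathcal L_J$, are the Fourier basis of $\zeta_J+\Pi_J$. For $x\in\mathcal L_J$ and $\hat f\in C_c^\infty(P)$ define
$$b_{J,x}(\xi)=b_J(\xi)e^{-ix\cdot\xi},\qquad a_{J,x}=|\Pi_J|^{-1}f_J(x),$$
where $f_J=\chi_J(D)f$. By Parseval's identity and bounded overlap, the $b_{J,x}$ form a Bessel sequence in $L^2(\Omega)$. Expanding $\chi_J\hat f$ in a Fourier series gives
\begin{equation}\label{exp}
\hat f=\sum_{J,x}a_{J,x}\,b_{J,x}*b_{J,x},
\end{equation}
with convergence in $C_c^\infty(P)$.

\begin{proposition}\label{coef}
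Let $q'>4/3$. If $c$ is small in terms of $d$ and $q'$, then $\|(a_{J,x})\|_{\ell^{q'}}\lesssim\|f\|_1$, uniformly in $\Omega$.
\end{proposition}
\begin{proof}
Take $n\geq2$ pairs $(J,x)$ with $|a_{J,x}|\geq t$. It suffices to show, for a given small $\varepsilon>0$, that
\begin{equation}\label{weak}
t\,n^{3/4-C\varepsilon}\lesssim\|f\|_1,
\end{equation}
with $C$ depending only on $d$. Intersecting $P$ with a large ball, we may assume it bounded without changing the regions $K_J$ involved. Let $K_J^\circ$ be the polar body.

{\it Step 1: clusters.} Define the distance between two pairs as the least $\log a$ such that $a^{-1}K_J\subset K_{J'}\subset aK_J$. Put $\Delta=d(d+2)\log n$. Choose a pair, and let $n_j$ be the number of pairs within distance $j\Delta$ of it. There is $j\leq1/\varepsilon$ with $n_{j+1}\leq n^\varepsilon n_j$. Keep the $n_j$ pairs as a cluster, remove all $n_{j+1}$ from the list, and repeat.

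The clusters are more than $\Delta$ apart and contain at least $n^{1-\varepsilon}$ pairs in all. For each cluster there are coordinates in which its bodies $K_J^\circ$ lie between the balls of radii $n^{-C_\varepsilon}$ and $1$.

{\it Step 2: each cluster gives a system.} Work in these coordinates. Put $H(v)=-\inf_{\xi\in P}\xi(v)$ and
$$Y_J=\{y:\ y\cdot(\zeta_J-\xi)\leq1\text{ for all }\xi\in P\}.$$
Then $0\in Y_J$ and $K_J^\circ=\operatorname{conv}(\pm Y_J)$. Let $h_J$ be the maximum of the first coordinate on $K_J^\circ$. By John's theorem, $Y_J$ contains a translate of a fixed multiple of $K_J^\circ$. Moving its centre if necessary, we find $y_J$ with $y_J+C^{-1}K_J^\circ\subset Y_J$ whose first coordinate has modulus at least $h_J/C$.

Keep a fraction $\gtrsim(\log n)^{-2}$ of the cluster on which the sign of this coordinate is constant, and on which $h_J$ and $|K_J^\circ|$ are constant up to a factor $2$. After a reflection the sign is positive. Choose a common $s\approx1/h_J$ so that $2/s$ is at most the first coordinate of each $y_J$.

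The set $\{v:\zeta_J(v)+H(v)\leq s\}$ consists of the $v$ with $s^{-1}(1,v)\in Y_J$. It lies in a ball $A$ of radius $n^{C_\varepsilon'}$. The multiple $y_J'$ of $y_J$ with first coordinate $1/s$ satisfies $2y_J'\in Y_J$ and $y_J'+C^{-1}K_J^\circ\subset Y_J$. Hence $(\zeta_J,s)$ is a cell for $(A,H)$, and
$$C^{-1}K_J^\circ\subset T_J\subset K_J^\circ.$$
So these cells, with the $\chi_J$, form a system of aperture $\Lambda=n^{C_\varepsilon''}$. Choose $k$, depending on $\varepsilon$ and $d$, so that $L=\Lambda^{1/k}\leq n^\varepsilon$. We take $c$ small enough for Proposition \ref{weight} with this $k$.

{\it Step 3: the estimate in one cluster.} Let the $i$-th cluster now have $n_i$ pairs, with $|T_J|\approx V_i$. With $N$ large in terms of $d$, put
$$W_{J,x}=(1+|\cdot-x|_{LT_J})^{-N},\qquad w_J=\sum_xW_{J,x},\qquad G_i=V_i^{p-1}\Big(\sum_Jw_J\Big)^\gamma,$$
the sums running over the cluster. The Plancherel--P\'olya inequality for the band-limited function $f_J$ gives
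$$|a_{J,x}|^p\lesssim V_i^{p-1}\int|f_J(y)|^p(1+|y-x|_{T_J})^{-N-d-1}dy.$$
Since the points $x$ are separated, the sum over $x$ of the last factor is $\lesssim\max_xW_{J,x}\leq w_J^\gamma$. Proposition \ref{weight}, with a suitably small exponent, and Lemma \ref{bush} give
$$n_it^p\lesssim n^\varepsilon\int|f|^pG_i,\qquad\int G_i^{p^*}\lesssim n^{C\varepsilon}n_i^{1+\beta/2}.$$

{\it Step 4: summation.} Let $J,J'$ belong to different clusters. Then one of $T_J,T_{J'}$ is thinner than the other by a factor $\gtrsim e^\Delta$ in some direction. Therefore
$$|T_J\cap T_{J'}|\lesssim e^{-p\Delta}|T_J|^{1-p}|T_{J'}|^p.$$
Decomposing the weights into dyadic dilates gives
$$\int W_{J,x}^\gamma W_{J',x'}^{\gamma(p^*-1)}\lesssim L^d|T_J\cap T_{J'}|.$$
As $\gamma\leq1$, $p^*-1\leq1$ and $(1-p)(p^*-1)=p$, we conclude that
$$\sum_{i\neq j}\int G_iG_j^{p^*-1}\lesssim n^2L^de^{-p\Delta}\leq1.$$
Hence $\int(\sum G_i)^{p^*}\lesssim n^{1+\beta/2+C\varepsilon}$. Since $(1+\beta/2)(1-p)=1-3p/4$, H\"older's inequality yields
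$$n^{1-2\varepsilon}t^p\lesssim\sum_in_it^p\lesssim n^{1-3p/4+C\varepsilon}\|f\|_1^p.$$
This is (\ref{weak}).
\end{proof}

\subsection{Bounded symbols}
We can now prove the second main theorem.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be an open convex set containing no line, and let $1\leq q<4$. If $H_\Theta\in S^q$, there is $\psi\in L^\infty(\R^d)$ with $\|\psi\|_\infty\leq C(d,q)\|H_\Theta\|_{S^q}$ such that
$$\langle\Theta,\hat f\rangle=\int f\psi\qquad\text{whenever }\hat f\in C_c^\infty(2\Omega).$$
\end{theorem}
\begin{proof}
For $d=1$ this follows from \cite{N,R}. Let $d\geq2$. Since the Schatten classes increase with $q$, we may assume $2<q<4$. The conjugate exponent $q'$ then exceeds $4/3$.

The $b_{J,x}$ form a Bessel sequence, so the matrix of $H_\Theta$ with respect to them has $S^q$ norm $\lesssim\|H_\Theta\|_{S^q}$. The $\ell^q$ norm of its diagonal obeys the same bound. By (\ref{exp}) and Proposition \ref{coef},
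$$|\langle\Theta,\hat f\rangle|\leq\sum_{J,x}|a_{J,x}|\,|H_\Theta(b_{J,x},b_{J,x})|\lesssim\|f\|_1\|H_\Theta\|_{S^q}.$$
The Hahn--Banach theorem extends $f\mapsto\langle\Theta,\hat f\rangle$ to $L^1(\R^d)$ and provides $\psi$.
\end{proof}

By \cite[Theorem 1.1]{B2}, the conclusion fails for every $q>4$ when $\Omega$ is a ball and $d\geq2$. Thus, in each dimension $d\geq2$, the supremum of the exponents allowed for all convex domains containing no line is exactly $4$.

\begin{thebibliography}{99}
\bibitem{B1} K. Bampouras, \emph{On the failure of the Nehari theorem for Paley--Wiener spaces}, arXiv:2303.01208.
\bibitem{B2} K. Bampouras, \emph{Nehari's theorem and Hardy's inequality for Paley--Wiener spaces}, J. Funct. Anal. \textbf{290} (2026), 111408; arXiv:2504.05986.
\bibitem{B3} K. Bampouras, \emph{Helson inequality, Hankel operators, and weak factorization on Paley--Wiener spaces of convex domains}, arXiv:2609.10730.
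\bibitem{BP1} K. Bampouras and K.-M. Perfekt, \emph{Besov spaces and Schatten class Hankel operators for Hardy and Paley--Wiener spaces in higher dimensions}, arXiv:2409.04184.
\bibitem{BP2} K. Bampouras and K.-M. Perfekt, \emph{Recovering product BMO from Schatten Hankel operators}, arXiv:2604.26722.
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.
\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.
\bibitem{BrP} O. F. Brevig and K.-M. Perfekt, \emph{The Nehari problem for the Paley--Wiener space of a disc}, arXiv:2203.04653.
\bibitem{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.
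\bibitem{D} S. W. Drury, \emph{$L^p$ estimates for the X-ray transform}, Illinois J. Math. \textbf{27} (1983), 125--129.
\bibitem{F} J. J. F. Fournier, \emph{Discrete Fourier restriction theorems in two dimensions}, arXiv preprint.
\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.
\bibitem{H} H. Helson, \emph{Hankel forms and sums of random variables}, Studia Math. \textbf{176} (2006), 85--92.
\bibitem{HL} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. \textbf{99} (1958), 165--202.
\bibitem{Ki} S. V. Kislyakov, \emph{Interpolation of $H^p$-spaces: some recent developments}, Israel Math. Conf. Proc. \textbf{13} (1999), 102--140.
\bibitem{LW} C. Li and K. Wang, \emph{Besov spaces and product BMO over polydisc}, arXiv:2610.10884.
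\bibitem{N} Z. Nehari, \emph{On bounded bilinear forms}, Ann. of Math. \textbf{65} (1957), 153--162.
\bibitem{R} R. Rochberg, \emph{Toeplitz and Hankel operators on the Paley--Wiener space}, Integral Equations Operator Theory \textbf{10} (1987), 187--235.
\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
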